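\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[The optimal injectivity radius bound]{The optimal injectivity radius bound for three-manifolds with bounded curvature and positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong showed that the injectivity radius of a complete noncompact three-manifold with $|K|\le\Lambda$ and scalar curvature at least $1$ is bounded below in terms of $\Lambda$. We prove that the best such bound has order exactly $\Lambda^{-7/6}$. Our estimate is local. It needs the curvature bounds only on one ball of radius larger than $2\sqrt6\pi/3$, and this threshold cannot be lowered.
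\end{abstract}
\keywords{$3$-manifolds, positive scalar curvature, injectivity radius, isoperimetric inequality}
\maketitle

\section{Introduction}

Yau \cite{Yau82} asked which $3$-manifolds carry complete metrics of positive scalar curvature. For uniformly positive scalar curvature, Bessi\`eres--Besson--Maillot \cite{BBM11} gave the answer under bounded geometry, and Wang \cite{Wang22} treated the general case. Dong \cite{Dong22} found that in this setting half of the bounded geometry assumption is automatic. He proved that a complete noncompact $3$-manifold with sectional curvature $|K_g|\le\Lambda$ and scalar curvature $R_g\ge1$ has injectivity radius at least some $r_0(\Lambda)>0$. His proof passes to a collapsed limit and gives no estimate of $r_0(\Lambda)$. Earlier, Reiris \cite{Reiris10} had used stable minimal surfaces to study how a lower scalar curvature bound carries noncollapsing from one region to another. For \emph{upper} bounds on the injectivity and conjugate radii, see \cite{Richard24, GeLi26}.

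Here we determine $r_0(\Lambda)$ up to a constant factor and remove the global hypotheses. Put
$$D_*=\frac{2\sqrt6\,\pi}{3},$$
which is Gromov's bound \cite{Gromov18} for the width of a three dimensional torical band with $R_g\ge1$. Manifolds are connected and without boundary, and need not be orientable. We always take $\Lambda\ge1$.

\begin{thm}\label{main-thm}
For every $D>D_*$ there is $c=c(D)>0$ with the following property. Let $(M^3,g)$ be a Riemannian manifold, not necessarily complete, and let $p\in M$. Suppose that the closed ball $\bar B(p,D)$ is compact and contains a point at distance $D$ from $p$, and that $K_g\le\Lambda$ and $R_g\ge1$ on this ball. Then
$$\inj(p)\ge c\,\Lambda^{-7/6},\qquad \Vol_gB(p,1)\ge c\,\Lambda^{-1}.$$
\end{thm}

The exponent $7/6$ is optimal (Example \ref{ex-exponent}). For $D<D_*$ there is no positive lower bound at all once $\Lambda$ is large (Example \ref{ex-radius}). The exponent in the volume bound is attained by round cylinders. In Dong's setting we obtain the following.

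\begin{cor}\label{cor-open}
There are absolute constants $c,C>0$ such that every complete noncompact $(M^3,g)$ with $K_g\le\Lambda$ and $R_g\ge1$ satisfies
$$\inj(M,g)\ge c\,\Lambda^{-7/6},\qquad \Vol_gB(p,s)\ge c\,\Lambda^{-1}s\quad(p\in M,\ s\ge1).$$
For each large $\Lambda$ there is a complete metric on $\mathbb R^3$ with $|K_g|\le\Lambda$, $R_g\ge1$ and injectivity radius at most $C\Lambda^{-7/6}$.
\end{cor}

\begin{proof}
Theorem \ref{main-thm} applies at every point with $D=6$. The ball $B(p,s)$ contains at least $s/3$ disjoint unit balls centered on a ray from $p$, which gives the volume bound. The last statement is Example \ref{ex-exponent}.
\end{proof}

By scaling, if $R_g\ge\sigma>0$ and $K_g\le\Lambda$ on a ball $\bar B(p,6\sigma^{-1/2})$ as in Theorem \ref{main-thm}, then $\inj(p)\ge c\,\sigma^{2/3}\Lambda^{-7/6}$. So the theorem also applies when the scalar curvature decays and the sectional curvature is unbounded.

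\begin{cor}
Let $(M^3,g)$ be complete and noncompact, and let $\rho$ be the distance to a fixed point. Suppose that $R_g\ge\rho^{-a}$ and $K_g\le\rho^{b}$ outside a compact set, where $0\le a<2$ and $b\ge0$. Then $\inj\ge c\,\rho^{-2a/3-7b/6}$ outside a compact set, for some $c>0$.
\end{cor}

Dong remarked that his theorem extends to closed manifolds of diameter at least $2D_*+1$. We have a sharp estimate for all closed manifolds.

\begin{thm}\label{closed-thm}
There is an absolute constant $c>0$ such that every closed $(M^3,g)$ with $K_g\le\Lambda$ and $R_g\ge1$ satisfies
$$\inj(M,g)\ge c\,\min\{\Lambda^{-7/6},\ \Lambda^{-1/6}\Vol_g(M)\}.$$
If moreover $\diam(M,g)\ge D>D_*$, then $\inj(M,g)\ge c(D)\,\Lambda^{-7/6}$.
\end{thm}

We now describe the method, which uses no collapsing theory and no limits of manifolds. By the Gauss--Bonnet theorem, a boundary of area much less than $\Lambda^{-1}$ and small Willmore energy has Euler characteristic at most $0$. For such isoperimetric boundaries, the second variation argument of Bavard--Pansu \cite{BP86} and Bray \cite{Bray97} gives
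$$II''\le-\tfrac34(I')^2-\tfrac12,$$
where $I$ is the isoperimetric profile. Thus $I^{7/4}$ is concave, and $I$ cannot level off before it reaches the order $\Lambda^{-1}$. This suggests $I(V)\gtrsim\Lambda^{-3/7}V^{4/7}$ for the relevant small volumes, and testing on a ball of radius $\Lambda^{-1/2}$ gives the exponent $7/6$.

Most of the work lies in making this local. We first combine the idea with Gromov's $\mu$-bubbles \cite{Gromov19}, one scale at a time, and get an isoperimetric inequality near $p$ with a poor exponent (Proposition \ref{rough}). That inequality confines the minimizers of a second variational problem, which yields the exponent $4/7$ (Proposition \ref{sharp}).

\begin{rmk}
The constants are effective, but we do not find their best values. We also do not treat the endpoint $D=D_*$.
\end{rmk}

We end the introduction with the examples. They are built from solid tori that follow Gromov's extremal band. For functions $f>0$ and $u$ of $t$, and $q=\frac32f'/f$, the metric
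$$dt^2+f^2\bigl(e^{2u}dx_1^2+e^{-2u}dx_2^2\bigr)\qquad\text{has}\qquad R=-\tfrac83(q'+q^2)-2(u')^2 .$$
Take $x_1\in\mathbb R/2\pi\mathbb Z$, $x_2\in\mathbb R$, $f^2=\sin t\cos t$ and $e^{2u}=\tan t$. This is the round metric around a geodesic axis $\{t=0\}$, and $q=\frac32\cot 2t$. Keep $f$, but multiply $u'$ by a cutoff that equals $1$ for $t\le\pi/32$ and $0$ for $t\ge\pi/16$. Then $R\ge6$. Let $U_0$ be the region $t\le\pi/4$.

For $L\ge2$, define $U_L$ by changing $q$ for $t\ge\pi/8$ to
$$q=L^{-1}\cot\bigl((t-\tfrac\pi8+\tau)/L\bigr),\qquad \tau=L\arctan\tfrac{2}{3L},$$
and stopping at $T=\frac\pi8-\tau+\frac{\pi L}2$, where $q=0$. Then $q$ is continuous, $q'+q^2=-L^{-2}$ on the new part, and $f(T)\asymp L^{2/3}$. We mollify $q$ near its corner and add a small bump to restore $\int q$. Up to an arbitrarily small error, this keeps $q'$ between its one-sided limits there. So $U_L$ has
\begin{equation}\label{UL}
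|K|\le C,\qquad R\ge\tfrac83(1-L^{-1})L^{-2},
\end{equation}
with $C$ independent of $L$.

The quotient of $U_0$ or $U_L$ by a screw motion $(x_1,x_2)\mapsto(x_1+a,x_2+\ell)$ is a solid torus whose core is a closed geodesic of length $\ell$. Its boundary is a flat torus of area $2\pi\ell f^2$. The boundary meridian has a fixed length $m_0$ for $U_0$, and length $m_L\asymp L^{2/3}$ for $U_L$. Varying $a$ and $\ell$ produces every flat torus with a marked primitive lattice vector of that length.

\begin{exmp}\label{ex-exponent}
For large $L$ there is a flat torus of area $1$ whose lattice has a basis with lengths $m_0$ and $m_L$. Fill its two sides with quotients of $U_0$ and $U_L$, using the basis vectors as meridians. The result is $S^3$. Near the common boundary the metric is a warped product with continuous $q$, and smoothing the corner as above preserves \eqref{UL}. The core on the $U_L$ side has length comparable to $L^{-4/3}$. The other core has length $1/\pi$, so that side contains a ball of the unit sphere whose radius is independent of $L$.

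Let $N$ be any complete $3$-manifold with bounded curvature and uniformly positive scalar curvature, for instance $\mathbb R^3$ with a capped cylinder metric. Join $N$ to this ball by a fixed Gromov--Lawson connected sum \cite{GL80}. For large $L$ we get a complete metric on $N\#S^3\cong N$ with $|K|\le C$ and $R\ge L^{-2}$. Multiply it by $L^{-2}$. Then $R\ge1$ and $|K|\le\Lambda:=CL^2$, and there is a closed geodesic of length comparable to $L^{-7/3}\asymp\Lambda^{-7/6}$.
\end{exmp}

\begin{exmp}\label{ex-radius}
Double a quotient of $U_L$ along its boundary. This gives a smooth metric on $S^2\times S^1$ whose curvature does not depend on $\ell$. Its volume is comparable to $\ell L^{7/3}$, and the two cores are at distance $2T=\pi L+O(1)$. Rescale so that the lower bound for $R$ in \eqref{UL} becomes $1$. Then $|K|\le\Lambda:=CL^2$, and the distance between the cores tends to $\pi\sqrt{8/3}=D_*$ as $L\to\infty$. Given $D<D_*$, fix a large $L$ and let $\ell\to0$. This shows that $D_*$ cannot be lowered in either theorem. These metrics also satisfy $\inj\le C\Lambda^{-1/6}\Vol$, so both terms in Theorem \ref{closed-thm} are sharp.
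\end{exmp}

\section{Isoperimetry with bounded curvature}

In this section $M$ is closed. This costs nothing in Theorem \ref{main-thm}: we may double a compact smooth domain containing $\bar B(p,D)$ in its interior, and extend $g$ arbitrarily from a neighborhood of the ball. We write $|F|$ and $P(F)$ for the volume and perimeter of a set of finite perimeter. The constants $c,C>0$ depend at most on $D$.

For a unit vector $\nu$ we have $\Ric(\nu,\nu)=\frac12R-K(\nu^\perp)$. Also, $\frac12R$ is a sum of three sectional curvatures. So wherever $K\le\Lambda$ and $R\ge1$,
\begin{equation}\label{lower}
\Ric\ge-\Lambda,\qquad |K|\le2\Lambda .
\end{equation}

Let $k,w\ge0$ be smooth functions on $M$, and let $\phi$ be a Lipschitz function with $\phi(0)=0$. Set
$$W(F)=\int_Fw,\qquad \cE(F)=P(F)+\int_Fk-\phi(W(F)).$$
By compactness and lower semicontinuity of the perimeter, $\cE$ has a minimizer among the subsets of any compact set $Z\subset M$.

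\begin{lem}\label{variation}
Let $F$ be such a minimizer, and suppose that, up to a null set, it lies in a compact subset of the interior of $Z$. Suppose that $\phi$ is smooth near $W=W(F)$, and put $h=\phi'(W)w-k$. Then $\Sigma=\partial F$ is smooth, its mean curvature for the outer normal $\nu$ is $H=h|_\Sigma$, and
\begin{equation}\label{stab}
\int_\Sigma\bigl(|\II|^2+\Ric(\nu,\nu)-|\nabla h|\bigr)\le-\phi''(W)\Bigl(\int_\Sigma w\Bigr)^2 .
\end{equation}
\end{lem}

\begin{proof}
The last two terms of $\cE$ are Lipschitz with respect to the volume of the symmetric difference. So $F$ is an almost minimizer of perimeter, and in dimension three its boundary is $C^{1}$ with H\"older continuous normal \cite[Part III]{Maggi12}. The first variation gives $H=h$, and elliptic regularity gives smoothness. Move $\Sigma$ with unit normal speed. The second derivative of $\cE$ is
$$\int_\Sigma\bigl(H^2-|\II|^2-\Ric(\nu,\nu)\bigr)-\int_\Sigma(\partial_\nu h+Hh)-\phi''(W)\Bigl(\int_\Sigma w\Bigr)^2,$$
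and it is nonnegative.
\end{proof}

The next lemma takes the place of the structure theory of collapsed manifolds.

\begin{lem}\label{GB}
Let $\Sigma$ be the boundary of a smooth compact region $F$. If
$$\int_\Sigma\bigl(K(T\Sigma)+\tfrac14H^2\bigr)<4\pi,$$
then
$$\int_\Sigma\bigl(|\II|^2+\Ric(\nu,\nu)\bigr)\ge\int_\Sigma\bigl(\tfrac12R+\tfrac34H^2\bigr).$$
\end{lem}

\begin{proof}
The Gauss curvature satisfies $K_\Sigma=K(T\Sigma)+\det\II\le K(T\Sigma)+\frac14H^2$, so $\chi(\Sigma)<2$. Since $\chi(\Sigma)=2\chi(F)$ is even, $\chi(\Sigma)\le0$. Now integrate the Schoen--Yau form of the Gauss equation,
$$|\II|^2+\Ric(\nu,\nu)=\tfrac12\bigl(R+H^2+|\II|^2\bigr)-K_\Sigma,$$
and use $|\II|^2\ge\frac12H^2$.
\end{proof}

\begin{prop}\label{rough}
Under the hypotheses of Theorem \ref{main-thm}, there are $r,c_1\in(0,1)$ and $\gamma\in(0,\frac17)$, depending only on $D$, such that every $F\subset\bar B(p,r)$ satisfies
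$$P(F)\ge c_1\Lambda^{-1}\min\{1,(\Lambda|F|)^{1-\gamma}\}.$$
\end{prop}

\begin{proof}
\emph{Step 1: the weights.} Fix $\delta\in(0,\frac1{16}]$ and $r\in(0,1)$ with $D-4r>D_*/(1-5\delta)$. Choose a smooth nondecreasing $\psi:\mathbb R\to[0,\pi]$ with $\psi'\le(1-5\delta)\pi/D_*$ that equals $0$ on $(-\infty,2r]$, equals $\pi$ on $[D-2r,\infty)$, and equals $\pi/2$ on some open interval. Choose a smooth $\rho$ with $|\rho-d(p,\cdot)|<r$ and $|\nabla\rho|\le1+\delta$. Put
$$\vartheta=\psi\circ\rho,\qquad f=\sqrt{2/3}\,\cot\vartheta\in[-\infty,\infty].$$
Then $f=+\infty$ on $\bar B(p,r)$ and $f=-\infty$ outside $B(p,D-r)$. Where $f$ is finite, $|\nabla f|=\frac{D_*}{\pi}(\frac12+\frac34f^2)|\nabla\vartheta|$, and therefore
\begin{equation}\label{riccati}
|\nabla f|\le(1-4\delta)\bigl(\tfrac12+\tfrac34f^2\bigr),\qquad |\nabla f|\le C+\tfrac18f^2 .
\end{equation}
The second inequality holds because $\psi'$ is small wherever $\psi$ is close to $0$ or $\pi$.

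For $\lambda>0$ let $T_\lambda(s)=\lambda s/(\lambda+s)$, with $T_\lambda(\infty)=\lambda$. Define
$$w_\lambda=T_\lambda(f^+),\qquad k=T_\kappa(f^-),$$
where $f^\pm=\max\{\pm f,0\}$ and $\kappa>0$ is chosen below. These functions are smooth and have disjoint supports, because $\psi=\pi/2$ on an interval. Since $T_\lambda'(s)=(T_\lambda(s)/s)^2\le1$, both inequalities in \eqref{riccati} hold on all of $M$ with $f$ replaced by $w_\lambda$ or by $k$.

On $\bar B(p,r)$ we have $w_\lambda=\lambda$ and $k=0$. Outside $B(p,D-r)$ we have $k=\kappa$, and this set has nonempty interior. Using \eqref{lower}, we can take $\kappa$ so large that $\int_Mk\ge1$ and, on all of $M$,
\begin{equation}\label{global}
R\ge1-\delta k^2,\qquad K\le\Lambda+\delta k^2,\qquad \Ric\ge-\Lambda-\delta k^2 .
\end{equation}
No constant below depends on $\kappa$.

\emph{Step 2: excluding minimizers.} We consider $\cE$ with this $k$, with $w=w_\lambda$, and with $Z=M$.

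\begin{claim*}
There is $a=a(D)\in(0,1]$ with the following property. Suppose that $\phi\le a/\Lambda$, that $F$ is a minimizer with $\cE(F)<0$, and that $\phi$ is smooth near $W=W(F)$. Then neither of the following holds at $W$:
\begin{enumerate}
\item[(i)] $\lambda=\delta$, \ $0\le\phi'\le1$ \ and \ $0\le-\phi\phi''\le1$;
\item[(ii)] $1-\delta\le\phi'\le1$ \ and \ $0\le-\phi\phi''\le\delta/4$.
\end{enumerate}
\end{claim*}

\begin{proof}[Proof of the claim]
We have $P(F)+\int_Fk<\phi(W)\le a/\Lambda\le1$. So $F$ is neither empty nor all of $M$, and $\Sigma=\partial F$ is nonempty. Let $h=\phi'w-k$, so that $h^2=(\phi'w)^2+k^2$. In either case we have, pointwise,
$$|\nabla h|\le(1-3\delta)\bigl(\tfrac12+\tfrac34h^2\bigr),\qquad |\nabla h|\le C+\tfrac14h^2,\qquad -\phi\phi''w^2\le\tfrac\delta2(1+h^2).$$
This follows from \eqref{riccati} for $w$ and $k$. In case (i) use $w\le\delta$, and in case (ii) use $1-4\delta\le(1-3\delta)(1-\delta)$. Since $(\int_\Sigma w)^2\le\phi(W)\int_\Sigma w^2$, Lemma \ref{variation} gives
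\begin{equation}\label{stab2}
\int_\Sigma\bigl(|\II|^2+\Ric(\nu,\nu)-|\nabla h|\bigr)\le\frac\delta2\int_\Sigma(1+H^2).
\end{equation}
By \eqref{global} and $k^2\le H^2$, the integrand on the left is at least $(\frac14-\delta)H^2-\Lambda-C$. Hence $\int_\Sigma H^2\le C\Lambda P(F)\le Ca$, and
$$\int_\Sigma\bigl(K(T\Sigma)+\tfrac14H^2\bigr)\le\Lambda P(F)+\int_\Sigma H^2<4\pi$$
if $a$ is small. By Lemma \ref{GB} and \eqref{global}, the left side of \eqref{stab2} is at least
$$\int_\Sigma\Bigl(\tfrac12-\tfrac\delta2H^2+\tfrac34H^2-(1-3\delta)\bigl(\tfrac12+\tfrac34H^2\bigr)\Bigr)=\delta\int_\Sigma\bigl(\tfrac32+\tfrac74H^2\bigr).$$
This contradicts \eqref{stab2}.
\end{proof}

\emph{Step 3: induction on scales.} Let $S(\lambda,A)$ be the statement
$$P(F)+\int_Fk\ge\min\Bigl\{\bigl(1-\tfrac\delta4\bigr)\int_Fw_\lambda,\ A\Bigr\}\qquad\text{for all }F\subset M.$$
Take $\lambda=\delta$ and $\phi(W)=\frac a\Lambda(1-e^{-\Lambda W/a})$. Case (i) of the claim shows that $\cE\ge0$. The function $\phi$ is increasing, and $\phi(W)\ge(1-\frac\delta4)W$ for $W\le\delta a/(2\Lambda)$. So $S(\delta,\delta a/(4\Lambda))$ holds.

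Put $\beta=1+\delta/4$ and $b=e^{-6}$. We show that $S(\lambda,A)$ implies $S(\beta\lambda,bA)$ whenever $A\le a/\Lambda$. Since $\int_b^{1/2}\frac{dx}{4x}>1$, there is a smooth function $\zeta$ with $\zeta=0$ on $[0,b]$, $\zeta=1$ on $[\frac12,1]$ and $0\le x\zeta'(x)\le\frac14$. Take $w=w_{\beta\lambda}$ and
$$\phi(W)=A\int_0^{\min\{W/A,1\}}(1-\delta\zeta(x))\,dx .$$
Then $\min\{W,bA\}\le\phi(W)\le(1-\frac\delta2)A$, and (ii) holds for $0<W<A$. Since $w_{\beta\lambda}\le\beta w_\lambda$, the statement $S(\lambda,A)$ gives
$$P(F)+\int_Fk\ge\min\bigl\{(1-\tfrac\delta2)W(F),\,A\bigr\}.$$
Thus $\cE(F)\ge0$ whenever $W(F)\ge A$. A minimizer with $\cE<0$ would therefore have $0<W<A$, which the claim excludes. So $\cE\ge0$, and $S(\beta\lambda,bA)$ follows.

Now let $F\subset\bar B(p,r)$ and $x=\Lambda|F|>0$. We have proved that
$$\Lambda P(F)\ge c\min\{\beta^jx,\ b^j\}\qquad\text{for all integers }j\ge0 .$$
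If $x\ge1$, take $j=0$. Otherwise take $j$ with $(b/\beta)^{j+1}<x\le(b/\beta)^j$. The minimum is then $\beta^jx\ge\beta^{-1}x^{1-\gamma}$, where $\gamma=\log\beta/\log(\beta/b)<\frac17$.
\end{proof}

\begin{prop}\label{sharp}
Under the hypotheses of Theorem \ref{main-thm}, every $F\subset B(p,r/4)$ satisfies
$$P(F)\ge c\min\bigl\{\Lambda^{-1},\ \Lambda^{-3/7}|F|^{4/7},\ \Lambda^{3/2}|F|\bigr\}.$$
\end{prop}

\begin{proof}
\emph{Step 1: the functional.} Let $\alpha=\gamma/4$, and fix an integer $n\ge2/\gamma$. Choose $\varepsilon\in(0,1)$ so small that $\mu:=c_1\varepsilon^{-\gamma}$ satisfies
\begin{equation}\label{mu}
\alpha r\mu\ge360\,n\,2^n .
\end{equation}
Put $V_0=\varepsilon/\Lambda$, $A_0=\mu V_0$ and $t_0=\frac12\Lambda^{-7/2}$. Then $A_0\le\Lambda^{-1}$ and $\mu^2A_0\le\Lambda^{-1}$. By Proposition \ref{rough},
\begin{equation}\label{apriori}
P(G)\ge A_0\min\{1,(|G|/V_0)^{1-\gamma}\}\qquad\text{for all }G\subset\bar B(p,r).
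\end{equation}

For $0<t\le1$ let $z=t+t^{1+\alpha}$ and $y=\frac14z^{4/7}$. We have $1\le z'\le3$, $\alpha t^\alpha\le zz''\le4\alpha$, and $yy''/(y')^2=-\frac34+\frac74zz''/(z')^2$. It follows that
\begin{equation}\label{y}
0<-yy''\le\bigl(\tfrac34-\tfrac\alpha9t^\alpha\bigr)(y')^2,\qquad \tfrac1{10}t^{-3/7}\le y'\le\frac yt\le\tfrac12t^{-3/7}.
\end{equation}

Choose a smooth $\eta:M\to[0,1]$, supported in $B(p,r)$, with $\eta=1$ on $B(p,r/4)$ and $|\nabla\eta|\le2/r$. Consider $\cE$ with $Z=\bar B(p,r)$, $k=0$, $w=\eta^n$ and the concave function
$$\phi(W)=A_0\Bigl[y\bigl(t_0+\min\{W/V_0,\tfrac12\}\bigr)-y(t_0)\Bigr].$$
It suffices to prove that $\cE\ge0$. Indeed, for $F\subset B(p,r/4)$ and $x=\min\{|F|/V_0,\frac12\}$, this and \eqref{y} give
$$P(F)\ge\tfrac1{10}A_0\,x\,(t_0+x)^{-3/7}\ge\tfrac1{20}A_0\min\{x^{4/7},\,t_0^{-3/7}x\},$$
which implies the proposition.

Suppose that a minimizer $F$ has $\cE(F)<0$, and let $W=W(F)$. Then $P(F)<\phi(W)\le A_0/2$, so $0<W\le|F|<V_0/2$ by \eqref{apriori}. Put $t=t_0+W/V_0<1$. From \eqref{apriori}, \eqref{y} and the concavity of $y$,
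\begin{equation}\label{sizes}
P(F)\le A_0t^{4/7},\qquad |F|\le V_0t^{1/2},\qquad \frac{\phi(W)}W\le\mu\frac{y(t)}t\le\tfrac12\mu t^{-3/7}.
\end{equation}

\emph{Step 2: confinement.} Define $s_0$ by $s_0^n=t^{3/7-\gamma/2}$. By the choice of $n$, we have $t^\alpha\le s_0<1$. We show that $\eta\ge s_0/2$ almost everywhere on $F$. The argument is the classical truncation used to show that isoperimetric regions are bounded.

Let $F_s=F\cap\{\eta>s\}$, $G_s=F\cap\{\eta<s\}$ and $m(s)=|G_s|$. For almost every $s\in(0,s_0)$, slicing and the coarea formula give
$$P(F_s)+P(G_s)\le P(F)+\tfrac4r\,m'(s).$$
By minimality, the concavity of $\phi$, and \eqref{sizes},
$$P(F)-P(F_s)\le\frac{\phi(W)}W\,s_0^n\,m(s)\le\tfrac12\mu t^{-\gamma/2}m(s)\le\tfrac12\mu V_0^\gamma m(s)^{1-\gamma}.$$
On the other hand, $P(G_s)\ge\mu V_0^\gamma m(s)^{1-\gamma}$ by \eqref{apriori}. Hence $m'\ge\frac18r\mu V_0^\gamma m^{1-\gamma}$. If $m(s_0/2)>0$, then integrating over $(s_0/2,s_0)$ and using \eqref{mu} gives
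$$|F|^\gamma\ge\tfrac1{16}\gamma r\mu V_0^\gamma s_0>V_0^\gamma t^{\gamma/2}.$$
This contradicts \eqref{sizes}, so $m(s_0/2)=0$.

\emph{Step 3: second variation.} By Step 2, Lemma \ref{variation} applies, with $h=\mu y'(t)\eta^n$ and $\Sigma\ne\emptyset$. On $\Sigma$ we have $\eta\ge s_0/2$, so
$$H\ge\tfrac1{10}2^{-n}\mu t^{-\gamma/2},\qquad |\nabla h|=nH\frac{|\nabla\eta|}{\eta}\le\frac{4n}r\,t^{-\alpha}H .$$
Together with \eqref{mu}, these give $|\nabla h|\le\frac\alpha9t^\alpha H^2$ on $\Sigma$.

We also have $H\le\mu t^{-3/7}$. By \eqref{sizes},
$$\int_\Sigma H^2\le\mu^2A_0t^{-2/7}\le\Lambda^{-1}t_0^{-2/7}\le2,\qquad \Lambda P(F)\le1 .$$
So Lemma \ref{GB} applies. Combining it with \eqref{stab}, $P(F)\le A_0y(t)$ and \eqref{y}, we obtain
$$\int_\Sigma\Bigl(\tfrac12+\bigl(\tfrac34-\tfrac\alpha9t^\alpha\bigr)H^2\Bigr)\le-\mu^2y(t)y''(t)\int_\Sigma w^2\le\bigl(\tfrac34-\tfrac\alpha9t^\alpha\bigr)\int_\Sigma H^2 .$$
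This is impossible. Hence $\cE\ge0$.
\end{proof}

When the curvature bounds hold on the whole closed manifold, no weights are needed.

\begin{prop}\label{closed-iso}
Suppose that $K\le\Lambda$ and $R\ge1$ on the closed manifold $M$. Let $V=|M|$ and $V_0=\min\{V/2,\Lambda^{-1}\}$. Then every $F$ with $|F|\le V/2$ satisfies
\begin{equation}\label{iso}
P(F)\ge c\min\bigl\{V_0,\ V_0^{3/7}|F|^{4/7},\ \Lambda^{3/2}|F|\bigr\},
\end{equation}
where $c$ is an absolute constant.
\end{prop}

\begin{proof}
Fix a smooth concave function $z$ on $[0,\infty)$ with $z(x)=x$ for $x\le\frac14$ and $z(x)=\frac12$ for $x\ge\frac34$. Let $t_0=\frac12\Lambda^{-7/2}$, and for $W\in[0,V]$ put
$$t(W)=t_0+z\bigl(\min\{W,V-W\}/V_0\bigr),\qquad Y=aV_0t^{4/7},\qquad\phi=Y-Y(0).$$
The function $\phi$ is smooth and concave, and it vanishes at $0$ and $V$. Since $YY''+\frac34(Y')^2=\frac47a^2t^{1/7}z''$, a small absolute constant $a\in(0,1]$ gives
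$$-\phi\phi''\le\tfrac14+\tfrac34(\phi')^2 .$$

Take $Z=M$, $k=0$ and $w=1$, and suppose that a minimizer $F$ has $\cE(F)<0$. Then $0<|F|<V$, and $\partial F$ has constant mean curvature $H=\phi'(|F|)$. With $t=t(|F|)\le1$, we have $|H|\le t^{-3/7}$ and $P(F)\le V_0t^{4/7}$. So $\Lambda P(F)\le1$ and $H^2P(F)\le\Lambda^{-1}t_0^{-2/7}\le2$. Lemmas \ref{variation} and \ref{GB} now give
$$\tfrac12+\tfrac34H^2\le-\phi''P(F)\le-\phi''\phi\le\tfrac14+\tfrac34H^2,$$
a contradiction. Hence $P(F)\ge\phi(|F|)$ for all $F$. If $|F|\le V/2$ and $x=\min\{|F|/V_0,\frac14\}$, then $\phi(|F|)\ge\frac47aV_0\,x\,(t_0+x)^{-3/7}$. This implies \eqref{iso}.
\end{proof}

\section{Proof of the theorems}

We use the estimate of Cheeger--Gromov--Taylor \cite[Theorem 4.3]{CGT82} in the following form, obtained by combining it with volume comparison. If $\bar B(p,\ell)$ is a compact ball in a $3$-manifold and $|K|\le2\ell^{-2}$ on it, then
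\begin{equation}\label{CGT}
\inj(p)\ge c\,\ell^{-2}\,|B(p,\ell)|
\end{equation}
for an absolute constant $c>0$.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Write $B_s=B(p,s)$ and $v(s)=|B_s|$. For almost every $s<r$, Proposition \ref{rough} gives
$$v'(s)\ge P(B_s)\ge c_1\Lambda^{-1}\min\{1,(\Lambda v(s))^{1-\gamma}\}.$$
So either $\Lambda v(r)\ge1$ or $(\Lambda v(r))^\gamma\ge\gamma c_1r$. Since $r<1$, this proves the volume bound.

For the injectivity radius, we may assume that $\Lambda$ exceeds any given constant depending on $D$. Indeed, the hypotheses persist when $\Lambda$ is increased. In particular, we assume that $\ell:=\Lambda^{-1/2}<r/4$. By \eqref{lower} and the Bishop--Gromov inequality, $v(\ell)\le Cv(\ell/2)$. By the coarea formula, there is $s\in(\ell/2,\ell)$ with
$$P(B_s)\le2v(\ell)/\ell\le C\Lambda^{1/2}v(s).$$
Proposition \ref{sharp} says that $B_s$ satisfies \eqref{iso} with $V_0=\Lambda^{-1}$. Therefore
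$$\min\bigl\{V_0,\ V_0^{3/7}v(s)^{4/7},\ \Lambda^{3/2}v(s)\bigr\}\le C\Lambda^{1/2}v(s).$$
For large $\Lambda$ the third term exceeds the right side, so the minimum is one of the first two terms. In either case,
\begin{equation}\label{ball}
v(\ell)\ge v(s)\ge c\,\Lambda^{-7/6}V_0 .
\end{equation}
Now \eqref{lower} and \eqref{CGT} give $\inj(p)\ge c\Lambda^{-1/6}V_0=c\Lambda^{-7/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed-thm}]
Again we may assume that $\Lambda$ is large. Let $V_0=\min\{|M|/2,\Lambda^{-1}\}$, fix any $p\in M$, and choose $\ell$ and $s$ as above. If $v(s)>|M|/2$, then \eqref{ball} is immediate. Otherwise Proposition \ref{closed-iso} applies to $B_s$, and \eqref{ball} follows as before. By \eqref{CGT}, $\inj(p)\ge c\Lambda^{-1/6}V_0$, which is the first statement.

If $\diam(M,g)\ge D>D_*$, then Theorem \ref{main-thm} applies at an endpoint of a diameter and gives $|M|\ge c(D)\Lambda^{-1}$. The second statement now follows from the first.
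\end{proof}

\end{document}
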